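\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Local regularity of the Navier-Stokes equations\\ from finitely many time slices, up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider suitable weak solutions of the three dimensional Navier-Stokes
equations in the interior or near a flat no-slip boundary. We bound the
velocity explicitly near a point if its local $L^3$ norm is at most $M$ at
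$\exp(M^N)$ dyadically separated earlier times. No critical bound is assumed
between these times. The energy only determines how late the first of them
must be, and an example shows that this dependence cannot be removed. This
answers a question of Barker. As an application, at a singular point $(x,T)$
the $L^3$ norm over the shrinking ball $B(x,(T-t)^{1/5})$ exceeds a power of
$\log\log\frac1{T-t}$ on almost all dyadic time scales, without a Type I
assumption.
\end{abstract}

\section{Introduction}

This paper deals with the local behaviour of \emph{suitable weak solutions}
$(u,p)$ of the Navier-Stokes equations
\begin{equation}\label{nse}
u_t-\Delta u+(u\cdot\nb)u+\nb p=0,\qquad \dv u=0
\end{equation}
in a part of the half space $\R^3_+=\{x_3>0\}$, with $u=0$ on $\{x_3=0\}$
(see Definition \ref{def:sws}). For $z=(x,t)$ with $x_3\ge0$ we put
\[
B_{x,r}=\{y:|y-x|<r\},\qquad B^+_{x,r}=B_{x,r}\cap\R^3_+,\qquad
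Q^+_{z,r}=B^+_{x,r}\times(t-r^2,t).
\]
These are full balls and cylinders if $x_3\ge r$, so all statements include
the interior case. We call $z$ \emph{regular} if $u$ is bounded in some
$Q^+_{z,r}$, and \emph{singular} otherwise.

The Prodi-Serrin condition $u\in L^b_tL^a_x$, $3/a+2/b=1$, is most delicate at
the endpoint $(a,b)=(3,\infty)$. Regularity in this case is due to
Escauriaza, Seregin and \v Sver\'ak \cite{ESS} in the interior and to Seregin
\cite{S05} at a flat boundary. It was later found that a bound along a
sequence of times is enough. Seregin \cite{S12} proved this in $\R^3$, Barker
and Seregin \cite{BS} in the half space, and Albritton and Barker \cite{AB}
locally, in the interior and near a curved boundary. Thus a solution which is
smooth for $t<0$ is regular at $(x,0)$ if
\begin{equation}\label{slices}
\sup_n\norm{u(\cdot,t_n)}_{L^3(B^+_{x,\delta})}\le M
\quad\text{for some }\delta>0\text{ and some }t_n\uparrow0 .
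\end{equation}
All these proofs rely on compactness and give no explicit bound for $u$.

The first explicit bound is due to Tao \cite{Tao}, who showed in $\R^3$ that
$\norm{u}_{L^\infty_tL^3_x}\le M$ implies $|u|\le\exp\exp\exp(M^N)$ after unit
time. Palasek \cite{Pal} removed one exponential for axisymmetric solutions,
Barker \cite{B} localized the estimate in the interior, and Barker and Popkin
\cite{BPo} allowed a force. These results need the critical norm at all
times. Barker and Prange \cite{BP21} treated a sequence of times, for the norm
over all of $\R^3$. The local criterion \eqref{slices} is covered by neither
approach, because the truncation in \cite{B} needs scale invariant bounds
which \eqref{slices} does not supply. Barker posed its quantification as an
open problem \cite[Section 1]{B}. He asked whether smooth finite energy
solutions in $\R^3\times(-1,0)$ which satisfy \eqref{slices} obey a bound
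\begin{equation}\label{question}
|u(x,0)|\le F\big((t_n)_n,M,\delta\big).
\end{equation}

Our aim is to settle this question, in the interior and at a flat boundary.
The answer is affirmative, with an explicit $F$, once $F$ may depend on the
energy, and it is negative otherwise. We measure the energy near $z=(x,0)$ by
a number $K\ge1$ with
\begin{equation}\label{K}
\norm{u}_{L^\infty_tL^2_x(Q^+_{z,1})}+\norm{\nb u}_{L^2(Q^+_{z,1})}
+\norm{p}_{L^{3/2}(Q^+_{z,1})}\le K .
\end{equation}
A time is called \emph{admissible} if the local energy inequality can be
started from it, see \eqref{lei0}. Almost all times are admissible, and all
times $t<0$ are if $u$ is smooth for $t<0$.

\begin{thm}[Regularity criterion]\label{TH1}
There is an absolute constant $N_*$ with the following property. Let $M\ge2$
and $0<\delta\le1$. Let $(u,p)$ be a suitable weak solution in $Q^+_{z,1}$,
$z=(x,0)$, which satisfies \eqref{K}. Suppose that $t_1<\dots<t_J<0$ are
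admissible times with
\[
|t_1|\le\delta^{9/2}K^{-5}M^{-N_*},\qquad |t_{j+1}|\le\tfrac12|t_j|,\qquad
J\ge\exp(M^{N_*}),
\]
and that $\norm{u(\cdot,t_j)}_{L^3(B^+_{x,\delta})}\le M$ for $j=1,\dots,J$. Then
\[
\norm{u}_{L^\infty(Q^+_{z,r})}\le\frac1r,\qquad\text{where }r=\tfrac12|t_J|^{1/2}.
\]
\end{thm}

\noindent{\bf Comments on Theorem \ref{TH1}.}
\begin{enumerate}
\item To obtain $F$ in \eqref{question}, discard the times with
$|t_n|>\delta^{9/2}K^{-5}M^{-N_*}$. From the others select
$J=\lceil\exp(M^{N_*})\rceil$ times $t_{n_j}$ with
$|t_{n_{j+1}}|\le|t_{n_j}|/2$. Then $F=2|t_{n_J}|^{-1/2}$. For a smooth finite
energy solution in $\R^3$, one may take for $K$ an absolute multiple of
$1+\norm{u(\cdot,-1)}^2_{L^2}$.

\item The number of slices depends on neither $K$ nor $\delta$, and the
condition on $t_1$ is polynomial in both. This allows us to let $\delta$ shrink
in Theorem \ref{TH2}.

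\item In the global result of \cite{BP21}, the number of slices and the ratio
between consecutive ones are iterated exponentials of $M$. Here the number is
a single exponential and the ratio is $2$.

\item We treat flat boundaries only. For curved ones the criterion
\eqref{slices} is known in the qualitative form of \cite{AB}.
\end{enumerate}

Our main tool is the treatment of the pressure by Gustafson, Kang and Tsai
\cite{GKT}, which refines that of Seregin \cite{S02}. The pressure is split
into a part driven by the convection term and a part which belongs to the
homogeneous Stokes system. The second part decays as the scale decreases, so
an iteration removes the pressure from the hypotheses, and the mixed norm in
which it is measured can be chosen freely. We run this iteration on thin slabs
which start at a slice. This produces a third part of the pressure, generated
by the slice, which behaves like $(t-t_j)^{-3/4}$. It is therefore essential
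that the time exponent can be lowered from the usual $3/2$ to $5/4$. The
result is a bound for the scaled energy after the slice which does not involve
$K$ (Lemma \ref{lem:short}). In the interior, short time estimates of this
kind go back to Jia and \v Sver\'ak \cite{JS} and to Kang, Miura and Tsai
\cite{KMT}. For solutions in the whole half space see \cite{ABP}.

We then follow the strategy of \cite{Tao}, in the physical space form of
\cite{BP21}. Vorticity is carried into a regular region by unique
continuation, and then to the final time by backward uniqueness, and the
contributions of the slices are added. In place of the annuli of those papers,
our regular region is a half ball above the highest concentration point of a
cluster.

The second result concerns the concentration of the $L^3$ norm on shrinking
balls centered at a singular point. This has been studied under a Type I
assumption \cite{BP20,ABP}, see the survey \cite{BPs}. We make no such
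assumption.

\begin{thm}[Concentration]\label{TH2}
There are absolute constants $\eps,c>0$ with the following property. Let
$(u,p)$ be a suitable weak solution in $Q^+_{z,1}$ which is singular at
$z=(x,0)$. Let $0<\gamma<2/9$ and
$\Phi(t)=\norm{u(\cdot,t)}_{L^3(B^+_{x,|t|^\gamma})}$.
\begin{itemize}
\item[(i)] $\Phi(t)\ge\eps$ for all admissible $t$ sufficiently close to $0$.
\item[(ii)] Call an integer $k\ge2$ exceptional unless
\[
\Phi(t)\ge\Big(\log\log\frac1{|t|}\Big)^c\quad
\text{for all admissible }t\in[-2^{-k},-2^{-k-1}).
\]
Then the number of exceptional $k\le n$ is $O(n^\alpha)$ for every $\alpha>0$.
\end{itemize}
\end{thm}

In the interior, part (i) with a smaller exponent can be deduced from
\cite{KMT} by scaling. The main assertion is (ii). The rates in \cite{Tao,B}
are triple logarithmic, refer to $\R^3$ or to a fixed interior ball, and hold
along an unspecified sequence of times. We do not know whether the exceptional
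scales can be removed, and we do not claim that $2/9$ is optimal.

Finally, the energy cannot be left out of \eqref{question}.

\begin{thm}[Dependence on the energy]\label{TH3}
Let $-1<t_1<t_2<\cdots$ tend to $0$ and let $H>0$. There is a smooth finite
energy solution of \eqref{nse} in $\R^3\times[-1,0]$ such that
\[
\sup_n\norm{u(\cdot,t_n)}_{L^3(B_{0,1})}\le1,\qquad |u(0,0)|\ge H .
\]
\end{thm}

The paper is organized as follows. Section 2 contains the definitions, the
pressure estimates and the basic regularity lemmas. Theorem \ref{TH1} is proved
in Section 3, Theorem \ref{TH2} in Section 4 and Theorem \ref{TH3} in Section
5. Two continuation lemmas for the heat operator are proved in the Appendix.

\section{Preliminaries}

We first fix the notation. We write $x=(x',x_3)$, $\omega=\curl u$ and
$L^{a,b}=L^b_tL^a_x$. The letters $N$ and $c$ denote large and small positive
constants which may change from line to line. They are absolute unless a
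dependence is shown. The sets $B^+_{x,r}$ are convex and contain a ball of
radius $r/2$, so the Sobolev and Poincar\'e inequalities hold on them uniformly
in $x$.

\begin{defi}\label{def:sws}
A pair $(u,p)$ is a {\bf suitable weak solution} in $Q^+_{z,1}$, $z=(x,0)$, if
the norms in \eqref{K} are finite, \eqref{nse} holds in the sense of
distributions, $u=0$ on $\{x_3=0\}$, and
\begin{equation}\label{lei}
\int|u(t)|^2\phi(t)+2\int_{-1}^t\!\int|\nb u|^2\phi\le
\int_{-1}^t\!\int\Big(|u|^2(\phi_t+\Delta\phi)+(|u|^2+2p)u\cdot\nb\phi\Big)
\end{equation}
for a.e.\ $t$ and all $0\le\phi\in C_0^\infty(B_{x,1}\times(-1,\infty))$. The
space integrals are over $B^+_{x,1}$.
\end{defi}

This is the definition in \cite{SS}. We always use the representative of $u$
which is weakly continuous from $[-1,0]$ to $L^2(B^+_{x,1})$. A time
$t_0\in(-1,0)$ is {\bf admissible} if, for all $0\le\phi\in C_0^\infty(B_{x,1})$
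and a.e.\ $t>t_0$,
\begin{equation}\label{lei0}
\int|u(t)|^2\phi+2\int_{t_0}^t\!\int|\nb u|^2\phi\le\int|u(t_0)|^2\phi+
\int_{t_0}^t\!\int\Big(|u|^2\Delta\phi+(|u|^2+2p)u\cdot\nb\phi\Big).
\end{equation}
By \eqref{lei}, every Lebesgue point of $t\mapsto|u(t)|^2\in L^1(B^+_{x,1})$ is
admissible. In both inequalities a function of $t$ may be subtracted from $p$.

Next we introduce the scale invariant functionals. For a time interval
$I$ of length at most $r^2$, with all norms taken over $B^+_{x,r}\times I$, let
\begin{gather*}
E(x,r;I)=r^{-1/2}\big(\norm{u}_{L^{2,\infty}}+\norm{\nb u}_{L^2}\big),\qquad
C(x,r;I)=r^{-2/3}\norm{u}_{L^3}+r^{-9/10}\norm{u}_{L^{2,5}},\\
D(x,r;I)=r^{-2}\inf_{g}\norm{p-g(t)}_{L^{5/4}},\qquad
\tilde D(x,r;I)=r^{-11/10}\inf_{g}\norm{p-g(t)}_{L^{2,5/4}}.
\end{gather*}
Then $D\le N\tilde D$. For $I=(t-r^2,t)$ we write $E(z,r)$, and so on, and we
set $\Psi=E+D$. The center is omitted when it is clear. On a subset of the
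same form with radius $\rho$, the functionals $E$ and $D$ are larger at most by
the factors $(r/\rho)^{1/2}$ and $(r/\rho)^2$. For $r=1$ we have
\begin{equation}\label{conv}
\norm{u}_{L^{10/3}}\le NE,\qquad\norm{(u\cdot\nb)u}_{L^{5/4}}\le NE^2,\qquad
\norm{u}^3_{L^3}\le N|I|^{1/4}E^3 .
\end{equation}
On cylinders of unit size, H\"older's inequality gives
\begin{equation}\label{interp}
\norm{f}_{L^3}+\norm{f}_{L^{2,5}}\le N\norm{f}^{1/15}_{L^{5/4}}
\big(\norm{f}_{L^{10/3}}+\norm{f}_{L^{2,\infty}}\big)^{14/15}.
\end{equation}
The local energy inequality \eqref{lei} implies
\begin{equation}\label{cacc}
E^2(z,r/2)\le N\big(C^2+C^3+C\tilde D\big)(z,r).
\end{equation}

We need three facts about the Stokes system
\begin{equation}\label{stokes}
v_t-\Delta v+\nb q=f,\qquad\dv v=0,\qquad v|_{x_3=0}=0 .
\end{equation}

\begin{lemm}\label{lem:stokes}
Let $I=(t_0,t_0+\tau)$ with $\tau\le1$.
\begin{itemize}
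\item[(a)] For $f\in L^{5/4}(\R^3_+\times I)$, \eqref{stokes} has a solution
with $v(t_0)=0$ for which the norms of $v$, $\nb v$, $v_t$ and $\nb q$ in
$L^{5/4}(\R^3_+\times I)$ are at most $N\norm{f}_{L^{5/4}}$.
\item[(b)] If $v,\nb v,q\in L^{5/4}(Q^+_{z,1})$ and \eqref{stokes} holds in
$Q^+_{z,1}$ with $f=0$, then
\[
\norm{v}_{L^\infty(Q^+_{z,1/2})}+\norm{\nb q}_{L^{15,5/4}(Q^+_{z,1/2})}
\le N\big\Vert|v|+|\nb v|+|q|\big\Vert_{L^{5/4}(Q^+_{z,1})}.
\]
\item[(c)] For $v_0\in L^2_\sigma(\R^3_+)$, the solution of \eqref{stokes} with
$f=0$ and $v(t_0)=v_0$ satisfies, for every $x$,
\[
\norm{v}_{L^{2,\infty}(\R^3_+\times I)}+\norm{\nb v}_{L^2(\R^3_+\times I)}
+\norm{q}_{L^{2,5/4}(B^+_{x,1}\times I)}\le N\norm{v_0}_{L^2}
\]
with a suitable normalization of $q$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (a) is the maximal regularity estimate in the half space \cite{GS}. If
$z$ is on the boundary, (b) is contained in \cite[Theorems 2.3--2.5]{SS} with
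$s=l=5/4$ and $m=15$. In a full cylinder it follows from the local estimates
for the heat equation, since $q$ is harmonic in $x$. A covering argument gives
the general case.

In (c), the bounds for $v$ follow from the energy identity. The pressure is
harmonic, and $\pr_3q=\Delta v_3=-\nb'\cdot g$ on the boundary, where
$g=\pr_3v'|_{x_3=0}$. Taking the Fourier transform in $x'$, we may choose
$\hat q=i|\xi|^{-1}\xi\cdot\hat g\,e^{-|\xi|x_3}$. (This is the harmonic
pressure, compare \cite{MMP}.) By the trace inequality and the analyticity of
the Stokes semigroup in $L^2_\sigma$,
\[
\sup_{x_3>0}\norm{q(\cdot,x_3,t)}_{L^2(\R^2)}\le\norm{g}_{L^2}\le
N\norm{\nb v}^{1/2}_{L^2}\norm{\nb^2v}^{1/2}_{L^2}\le N(t-t_0)^{-3/4}\norm{v_0}_{L^2}.
\]
The right side is in $L^{5/4}(I)$.
\end{proof}

Part (a) of the next lemma is a variant of \cite[Lemma 3.3]{GKT}, and part (b)
is its form for slabs. When a time $t_0$ has been fixed, we write
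\[
A(x,r)=r^{-1/2}\norm{u(\cdot,t_0)}_{L^2(B^+_{x,r})}\le N\norm{u(\cdot,t_0)}_{L^3(B^+_{x,r})}.
\]

\begin{lemm}\label{lem:press}
{\rm(a)} For $0<\theta\le1/2$,
\[
\tilde D(z,\theta r)\le N\theta^{-11/10}E^2(z,r)+N\theta^{6/5}\Psi(z,r).
\]
{\rm(b)} Let $I=(t_0,t_0+\tau)$ with $\tau\le\theta^2r^2$ and $\theta\le1/16$. Then
\[
\tilde D(x,\theta r;I)\le N\theta^{-11/10}\big(E^2(x,r;I)+A(x,r)\big)
+N\theta^{6/5}\Psi(x,r;I).
\]
\end{lemm}

\begin{proof}
By scaling let $r=1$. (a) Let $(v,p_1)$ be the solution in Lemma
\ref{lem:stokes}(a) on $(t-1,t)$, where $f$ equals $-(u\cdot\nb)u$ in
$B^+_{x,1}$ and vanishes elsewhere. We normalize $p_1$ to have mean zero on
$B^+_{x,1}$. By \eqref{conv} and the embedding $W^{1,5/4}\subset L^2$,
\begin{equation}\label{vest}
\norm{v}_{L^{5/4}(Q^+_1)}+\norm{\nb v}_{L^{5/4}(Q^+_1)}
+\norm{p_1}_{L^{2,5/4}(Q^+_1)}\le NE^2(1).
\end{equation}
The pair $w=u-v$, $p_2=p-g(t)-p_1$ solves the homogeneous system. Hence Lemma
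\ref{lem:stokes}(b) gives
\begin{equation}\label{west}
\norm{w}_{L^\infty(Q^+_{1/2})}+\norm{\nb p_2}_{L^{15,5/4}(Q^+_{1/2})}
\le N\big(\Psi(1)+E^2(1)\big).
\end{equation}
By the inequalities of Poincar\'e and H\"older, the distance in
$L^2(B^+_\theta)$ between $p_2$ and its mean is at most
$N\theta^{23/10}\norm{\nb p_2}_{L^{15}(B^+_{1/2})}$. This proves (a).

(b) There is $a_0\in L^2_\sigma(\R^3_+)$ with $a_0=u(t_0)$ in $B^+_{x,1/8}$ and
$\norm{a_0}_{L^2}\le NA(1)$. To construct it, multiply $u(t_0)$ by a cut-off
function and correct the divergence by the Bogovski\u\i\ operator. We use the
annulus $\{\frac18<|y-x|<\frac14\}$ if $x_3\ge\frac14$, and the half annulus
$\{\frac12<|y-(x',0)|<\frac34,\ y_3>0\}$ otherwise. The mean value condition
holds because $u(t_0)$ is solenoidal with zero normal component on
$\{x_3=0\}$.

Let $(a,p_0)$ be the solution in Lemma \ref{lem:stokes}(c) with data $a_0$.
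Define $(v,p_1)$ as before, now on $I$. Then $w=u-a-v$ and
$p_2=p-g(t)-p_0-p_1$ solve the homogeneous system in $B^+_{x,1/8}\times I$,
and $w(t)$ tends weakly to zero there as $t\downarrow t_0$. So their extensions
by zero to $t<t_0$ are again a solution. We apply Lemma \ref{lem:stokes}(b) to
the extensions, in the cylinder of radius $1/8$ with vertex $(x,t_0+\tau)$, and
obtain
\[
\norm{\nb p_2}_{L^{15,5/4}(B^+_{1/16}\times I)}\le N(\Psi+E^2+A)(1).
\]
Since $\norm{p_0}_{L^{2,5/4}(B^+_1\times I)}\le NA(1)$, we conclude as in (a).
\end{proof}

The following form of the $\eps$-regularity theorem of \cite{CKN,S02} gives a
linear bound. We include a proof because our pressure norm is weaker than the
usual one near the boundary.

\begin{lemm}\label{lem:eps}
There is $\eps_0>0$ such that $\Psi(z,r)\le\eps_0$ implies
$|u|\le N\Psi(z,r)/r$ a.e.\ in $Q^+_{z,r/2}$.
\end{lemm}

\begin{proof}
Let $r=1$ and $\Psi=\Psi(1)\le1$, and split $u=v+w$ as in Lemma
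\ref{lem:press}(a). In $Q^+_{1/2}$ we have $|w|\le N\Psi$ by \eqref{west}.
Therefore $v=u-w$ has norm at most $N\Psi$ in $L^{10/3}\cap L^{2,\infty}$ there.
By \eqref{vest} and \eqref{interp}, for $\theta\le1/4$,
\[
C(2\theta)\le N\theta\Psi+N(\theta)\Psi^{16/15}.
\]
Together with \eqref{cacc} and Lemma \ref{lem:press}(a) this gives
$\Psi(\theta)\le N\theta\Psi+N(\theta)\Psi^{16/15}$. We fix $\theta$ and then
take $\Psi$ so small that $\Psi(\theta)\le\theta^{3/4}\Psi$. By iteration,
$\Psi(r_k)\le r_k^{3/4}\Psi$ for $r_k=\theta^k$.

Let $u=v_k+w_k$ be the splitting in $Q^+_{r_k}$. The difference
$w_{k+1}-w_k=v_k-v_{k+1}$ solves the homogeneous system in $Q^+_{r_{k+1}}$.
The scaled forms of \eqref{vest} and Lemma \ref{lem:stokes}(b) show that
\[
|w_{k+1}-w_k|\le Nr_k^{-1}\Psi^2(r_k)\le Nr_k^{1/2}\Psi^2
\quad\text{in }Q^+_{r_{k+1}/2}.
\]
Hence $|w_k|\le N\Psi$ in $Q^+_{r_k/2}$ for all $k$. By \eqref{vest}, the mean
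of $|v_k|$ over this cylinder is at most $Nr_k^{1/2}\Psi^2$. So the upper limit
of the means of $|u|$ is at most $N\Psi$. The argument applies at every
$z'\in Q^+_{z,1/2}$, since $\Psi(z',1/2)\le N\Psi(z,1)$, and Lebesgue's
differentiation theorem finishes the proof.
\end{proof}

As in \cite{TX,GKT}, only the velocity has to be small. We need polynomial
constants.

\begin{lemm}\label{lem:vel}
There is $N_1$ such that, if $P\ge2$, $\Psi(z,1)\le P$ and
$\norm{u}_{L^2(Q^+_{z,1})}\le P^{-N_1}$, then $|u|\le1/P$ a.e.\ in $Q^+_{z,1/8}$.
\end{lemm}

\begin{proof}
Put $\eta=P^{-N_1}$. We have $C(z,1/2)\le N\eta^{1/15}P$ by \eqref{interp}, and
$\tilde D(z,1/2)\le NP^2$ by Lemma \ref{lem:press}(a). So \eqref{cacc} gives
$E(z,1/4)\le\eta':=N\eta^{1/30}P^{3/2}$, and we may assume $\eta'\le1$. For
$z'\in Q^+_{z,1/8}$ and $\theta\le1/16$, Lemma \ref{lem:press}(a) with $r=1/8$
yields
\[
\theta^{-1}\Psi(z',\theta)\le N\theta^{-21/10}\eta'+N\theta^{1/5}P .
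\]
Choose $\theta=cP^{-10}$ and then $N_1$ large, and apply Lemma \ref{lem:eps}.
\end{proof}

We also use Serrin's interior estimate \cite{Serrin}. If $x_3\ge1$, $P\ge2$,
$|u|\le P$ in $Q^+_{z,1}$ and $\norm{\nb u}_{L^2(Q^+_{z,1})}\le P$, then
\begin{equation}\label{serrin}
|\nb^ju|+|\pr_t\nb^j\omega|\le P^{N(j)}\quad\text{in }Q^+_{z,1/2},\qquad j\ge0 .
\end{equation}
The bound is polynomial because each of the finitely many steps in Serrin's
bootstrap is a local linear estimate for the heat or the Laplace operator,
whose right side is a product of at most two quantities already estimated. By
weak continuity, the bounds for $\nb^ju$ hold at every time, including the last.

Finally we state the two continuation lemmas, which are proved in the Appendix.
A vector field $v$ belongs to the class $\mathcal S(b,P)$ on a set if $v$ and
$\nb v$ are Lipschitz there and
\[
|v|+|\nb v|+|\nb^2v|+|v_t|\le P,\qquad|v_t-\Delta v|\le b|\nb v|+P|v| .
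\]
In both lemmas $P\ge2$ and $N_2$ is a large absolute constant.

\begin{lemm}\label{lem:up}
Let $1\le H\le P$ and let $v\in\mathcal S(P,P)$ on
\[
\{|x'|<P^{N_2},\ -P^{-1}<x_3<H+3\}\times(-P^{-1},P^{-1}).
\]
If $|v(0,0)|\ge1/P$, then $|v|\ge\exp(-P^{N_2})$ at some point of this set with
$x_3\ge H$.
\end{lemm}

\begin{lemm}\label{lem:back}
Let $1/P\le h\le T\le2$ and let $v\in\mathcal S(1,P)$ on
\[
\{|x'|<P^{N_2},\ 0<x_3<P^{N_2}\}\times[-T,0].
\]
Suppose $|v(\hat x,\hat t)|\ge e^{-P}$, where $\hat x'=0$,
$e^{200}/h\le\hat x_3\le P$ and $-T+h\le\hat t\le0$. Then
$|v(\cdot,0)|\ge\exp(-P^{N_2})$ at some point of this set.
\end{lemm}

\section{Local regularity from time slices}

This section contains the proof of Theorem \ref{TH1}. We start with the
estimate after one slice. Let $t_0$ be admissible and $I=(t_0,t_0+\tau)$, and
put
\[
Y(x,r;I)=(E+E^2+D)(x,r;I).
\]

\begin{lemm}\label{lem:short}
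There is $c_1\in(0,1)$ with the following property. Let $r\le\rho$, let
$A(x,s)\le\mu$ for $r\le s\le\rho$, and suppose that
\[
\tau\le c_1\rho^2\big(1+Y(x,\rho;I)\big)^{-5/2},\qquad\tau\le c_1r^2(1+\mu)^{-5}.
\]
Then
\[
Y(x,r;I)\le N\Big(\frac r\rho\,Y(x,\rho;I)+\mu+\mu^2\Big).
\]
\end{lemm}

\begin{proof}
We first pass from the radius $1$ to a radius $\theta\le1/32$, assuming
$\tau\le\theta^2$. Functionals without an argument refer to the radius $1$.
In \eqref{lei0} take $\phi$ equal to $1$ on $B_{x,1/32}$ and supported in
$B_{x,1/16}$. The pressure term is at most $N\tau^{1/5}\tilde D(1/16)E$. By
\eqref{conv} and Lemma \ref{lem:press}(b),
\begin{equation}\label{step1}
\theta E^2(\theta)\le NA^2+N\tau^{1/5}E\,(E+E^2+D).
\end{equation}
Lemma \ref{lem:press}(b) also gives
\[
D(\theta)\le N\theta^{6/5}D+N\theta^{-11/10}(E+E^2+A).
\]
With the constant $N$ of this inequality, fix $\theta$ so that
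$N\theta^{6/5}\le\theta/2$, and then $\eta\in(0,1)$ so that
$N\eta\theta^{-11/10}\le\theta/2$. The functional $Z=E+E^2+\eta D$ is
comparable to $Y$, and $\eta D(\theta)\le\frac\theta2Z+A$. Since
$E\le\min(Z,Z^{1/2})$, \eqref{step1} implies
\[
E(\theta)+E^2(\theta)\le N(A+A^2)+N\big(\tau^{1/10}+\tau^{1/5}Z^{1/2}\big)Z .
\]
After scaling, we have found absolute constants $c_2$ and $N'$ such that
\begin{equation}\label{step2}
\Big(\frac\tau{s^2}\Big)^{1/5}\big(1+Z(s)\big)^{1/2}\le c_2
\quad\Longrightarrow\quad Z(\theta s)\le\theta Z(s)+N'\big(A(s)+A^2(s)\big).
\end{equation}

Let $s_k=\theta^k\rho$. We claim that
$Z(s_k)\le\theta^kZ(\rho)+2N'(\mu+\mu^2)$ as long as $s_k\ge r$. If this holds
for $k$, the quantity on the left of \eqref{step2} at $s=s_k$ is at most
\[
\theta^{k(\frac12-\frac25)}\Big(\frac\tau{\rho^2}\Big)^{1/5}Z^{1/2}(\rho)
+N\Big(\frac\tau{r^2}\Big)^{1/5}(1+\mu)\le Nc_1^{1/5}.
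\]
For small $c_1$ we may apply \eqref{step2}, and the claim follows for $k+1$.
Finally $Y(r)\le NZ(s_k)$ if $s_{k+1}<r\le s_k$.
\end{proof}

\begin{cor}\label{cor:smooth}
There is $\eps_1\in(0,1)$ with the following property. Suppose that $P\ge1$,
\[
Y(x,\rho;I)\le P,\qquad\tau\le\eps_1\rho^2P^{-5/2},\qquad
A(x,s)\le\eps_1\quad\text{for }\sqrt\tau\le s\le\rho .
\]
Then $|u|\le\tau^{-1/2}$ a.e.\ in $B^+_{x,\sqrt\tau/4}\times(t_0+\tau/4,t_0+\tau)$.
\end{cor}

\begin{proof}
If $\eps_1$ is small, Lemma \ref{lem:short} applies with $\mu=\eps_1$ and
$r=(32\tau/c_1)^{1/2}$. It gives $Y(x,r;I)\le N\eps_1^{1/2}$. Hence
$\Psi((x,t),\sqrt\tau/2)\le N\eps_1^{1/2}$ for $t_0+\tau/4\le t\le t_0+\tau$,
and we apply Lemma \ref{lem:eps}.
\end{proof}

The iteration is started by \eqref{K}. Let $y\in\overline{B^+_{x,\delta/2}}$ and
$I=(t_0,0)$ with $|t_0|\le\delta^{9/2}/4$. Then $E^2(y,\delta/2;I)\le2K^2/\delta$,
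and by H\"older's inequality
$D(y,\delta/2;I)\le N\delta^{-2}(\delta^3|t_0|)^{2/15}K\le NK/\delta$. Thus
\begin{equation}\label{crude}
Y(y,\delta/2;I)\le NK^2/\delta .
\end{equation}

The next proposition says that one slice forces a contribution, at the
corresponding scale, to the distribution function of $u$ near the final time.

\begin{prop}\label{prop:two}
There is an absolute constant $N_3$ with the following property. Let $u$, $p$,
$z$, $K$, $M$, $\delta$ be as in Theorem \ref{TH1} and let $\Lambda=M^{N_3}$.
Let $t_0$ be an admissible time with
\[
|t_0|\le\delta^{9/2}K^{-5}\Lambda^{-3},\qquad
\norm{u(\cdot,t_0)}_{L^3(B^+_{x,\delta})}\le M,
\]
and put $r=\frac12|t_0|^{1/2}$. If $\norm{u}_{L^\infty(Q^+_{z,r})}>1/r$, then
\[
\big|\{y\in B^+_{x,\delta}:|u(y,t)|>e^{-\Lambda}/r\}\big|\ge e^{-\Lambda}r^3
\qquad\text{for }-e^{-\Lambda}r^2\le t\le0 .
\]
\end{prop}

\begin{proof}
We write $M^{O(1)}$ for a positive quantity which is at most $M^N$, and
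$M^{-O(1)}$ for one which is at least $M^{-N}$. A radius $R$ appears in Step 3.
The exponents $N$ depend on neither $R$ nor $N_3$. These two are chosen at the
end, in this order.

\medskip\noindent{\it Step 1: bounds which do not involve $K$.}
Let $I=(t_0,0)$. We have $\Lambda r\le\delta^{9/4}K^{-5/2}\Lambda^{-1/2}$, so
$2\Lambda r\le\delta/2$ and $\Lambda rK^2\delta^{-2}\le1$. For
$y\in\overline{B^+_{x,2\Lambda r}}$, we use \eqref{crude} and Lemma
\ref{lem:short} with $\rho=\delta/2$ and $\mu=NM$. They give
\[
Y(y,s;I)\le N(sK^2\delta^{-2}+M^2)\le NM^2
\qquad\text{for }NM^{5/2}r\le s\le\Lambda r .
\]
We now rescale so that $r=1$, keeping the names of the rescaled objects. Then
$t_0=-4$, $I=(-4,0)$, $\norm{u(\cdot,-4)}_{L^3(B^+_{x,2\Lambda})}\le M$, and
\begin{equation}\label{morrey}
Y(y,s;I)\le NM^2\qquad\text{for }y\in\overline{B^+_{x,2\Lambda}},\quad
r_1:=NM^{5/2}\le s\le\Lambda .
\end{equation}
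Consequently $Y(y,s;I')\le M^{O(1)}$ for the same $y$, whenever
$M^{-O(1)}\le s\le r_1$ and $I'\subset I$.

\medskip\noindent{\it Step 2: the velocity is bounded outside a few balls.}
Choose $\rho=M^{O(1)}$, $\rho\ge r_1$, so large that the first two hypotheses
of Corollary \ref{cor:smooth} follow from \eqref{morrey} with $\tau=4$. Let
\[
\Sigma=\big\{y\in\overline{B^+_{x,\Lambda}}:
\norm{u(\cdot,-4)}_{L^2(B^+_{y,\rho})}>\eps_1\big\}.
\]
If $y\in\overline{B^+_{x,\Lambda}}\setminus\Sigma$, the corollary gives
$|u|\le1$ in $B^+_{y,1/2}\times(-3,0)$. Let $y^1,\dots,y^n$ be a maximal subset
of $\Sigma$ with mutual distances at least $2\rho$. Each of the disjoint balls
$B^+_{y^i,\rho}$ contributes at least $c\rho^{-3/2}$ to $\int|u(\cdot,-4)|^3$.
Hence $n=M^{O(1)}$. With $B_i=B^+_{y^i,2\rho}$ we obtain
\begin{equation}\label{outside}
|u|\le1\quad\text{a.e.\ in }\Big(B^+_{x,\Lambda}\setminus\bigcup_iB_i\Big)\times(-3,0).
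\end{equation}

\noindent{\it Step 3: choice of a time window and of a ball.}
Let
\[
\tau_i=\sup\{s\in[0,3]:|u|\le1\text{ a.e.\ in }B_i\times(-s,0)\}.
\]
By the hypothesis and \eqref{outside}, some $B_{i_0}$ meets $B_{x,1}$ and has
$\tau_{i_0}<1$. Put $h=1/(4n+4)$. By the pigeonhole principle, some interval
$[T_0,T_0+4h)\subset[1,2)$ contains none of the $\tau_i$. Call $i$
\emph{active} if $\tau_i<T_0$. Then $i_0$ is active. In the other balls,
$|u|\le1$ for $t>-T_0-4h$.

Let $R\ge2\rho$, and join two active indices if $|y^i-y^j|\le2R$. In the
connected component of $i_0$, choose a center $y^*$ with the largest third
coordinate, and let $B_*$ be its ball. Then $|y^*-x|\le2nR+2\rho+1$. We shall
take $\Lambda$ so large that $B_{y^*,R}\subset B_{x,\Lambda-1}$. An active ball
which meets $B_{y^*,R}$ belongs to the same component, so it lies below the
plane $y_3=y^*_3+2\rho$. Therefore
\begin{equation}\label{half}
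|u|\le1\quad\text{a.e.\ in }\{y\in B_{y^*,R}:y_3>y^*_3+2\rho\}\times(-T_0-4h,0).
\end{equation}

\noindent{\it Step 4: concentration of the vorticity.}
Since $B_*$ is active, there is $\bar z=(\bar y,\bar t)\in B_*\times(-T_0,0]$
such that $\norm{u}_{L^\infty(Q^+_{\bar z,\sqrt h/8})}>1$. We apply Lemma
\ref{lem:vel}, scaled to the radius $\sqrt h$, with some
$P=M^{O(1)}\ge h^{-1/2}$. Its conclusion fails, so
$\norm{u}_{L^2(Q^+_{\bar z,\sqrt h})}\ge M^{-O(1)}$. Put $I_0=(\bar t-h,\bar t)$.
As $\norm{u(t)}_{L^2(B^+_{\bar y,1})}\le M^{O(1)}$, it follows that
\begin{equation}\label{velconc}
\int_{I_0}\norm{u(t)}_{L^2(B^+_{\bar y,1})}\,dt\ge M^{-O(1)}.
\end{equation}

Let $\rho_1\ge r_1$, and let $\chi$ be a cut-off function for $B_{\bar y,\rho_1}$
which equals $1$ on $B_{\bar y,\rho_1/2}$. By the boundary condition, the
extension of $\chi u(t)$ by zero is in $W^{1,2}(\R^3)$ for a.e.\ $t$. Its
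gradient is bounded in $L^{7/4}$ by its curl and divergence. The Sobolev
inequality and \eqref{morrey} give
\begin{align*}
\norm{u(t)}_{L^2(B^+_{\bar y,1})}&\le N\norm{\omega(t)}_{L^{7/4}(B^+_{\bar y,\rho_1})}
+N\rho_1^{-1}\norm{u(t)}_{L^{7/4}(B^+_{\bar y,\rho_1})}\\
&\le N\norm{\omega(t)}_{L^{7/4}(B^+_{\bar y,\rho_1})}+NM\rho_1^{-2/7}.
\end{align*}
Fix $\rho_1=M^{O(1)}$ so large that the last term is negligible in
\eqref{velconc}. The strip $\{y_3\le d\}$ contributes at most
\[
N(\rho_1^2d)^{1/14}\norm{\nb u}_{L^2(B^+_{\bar y,\rho_1}\times I)}
\]
to the time integral of the other term. This is negligible for a suitable
$d=M^{-O(1)}\le1$. With $W=B_{\bar y,\rho_1}\cap\{y_3>d\}$ we conclude that
\begin{equation}\label{vortconc}
\int_{I_0}\norm{\omega(t)}_{L^2(W)}\,dt\ge\eta=M^{-O(1)}.
\end{equation}

\noindent{\it Step 5: an interval of regularity.}
Let $\mathcal E(t)=\sum_i\norm{u(t)}^2_{L^6(B^+_{y^i,3\rho})}$. By
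\eqref{morrey}, $\int_I\mathcal E\,dt\le M^{O(1)}$. Let $S\ge1$, and divide $I_0$
into equal intervals of length $\ell\le S^{-2}$. Call one of them,
$(a,a+\ell)$, \emph{good} if $a+2\ell\le0$ and there is an admissible time
$s\in(a-3\ell,a-2\ell)$ with $\mathcal E(s)\le S^2$. By Chebyshev's inequality,
the other intervals have total length at most $M^{O(1)}S^{-2}$. By Schwarz's
inequality they contribute at most $M^{O(1)}/S$ to \eqref{vortconc}. We fix
$S=M^{O(1)}$ so that this is at most $\eta/2$. Then, whatever $\ell$ is, some
good interval $(a,a+\ell)$ contains a time $\tilde t$ with
$\norm{\omega(\tilde t)}_{L^2(W)}\ge\eta/2$.

We apply Corollary \ref{cor:smooth} on $(s,a+2\ell)$, at any $y\in\bigcup_iB_i$.
For the initial time $s$, H\"older's inequality gives
$A(y,\sigma)\le N\sigma^{1/2}S\le\eps_1$ if $\sigma\le\rho_2:=cS^{-2}$. Also
$Y(y,\rho_2;(s,a+2\ell))\le M^{O(1)}$ by Step 1. So the corollary applies if
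$\ell=M^{-O(1)}$ is chosen small enough. Together with \eqref{outside} it gives
\[
|u|\le\ell^{-1/2}\quad\text{a.e.\ in }B^+_{x,\Lambda}\times(a-\ell,a+2\ell).
\]
By \eqref{serrin} and the vorticity equation, $\omega\in\mathcal S(P_1,P_1)$ on
\[
\{y\in B_{x,\Lambda-1}:y_3>d/2\}\times(a-\ell/2,a+2\ell),
\]
for some $P_1=M^{O(1)}$. After increasing $P_1$, we also have
$1/P_1\le\min(d,\ell)/2$, and $|\omega(\tilde y,\tilde t)|\ge1/P_1$ at some
$\tilde y\in W$.

\medskip\noindent{\it Step 6: continuation.}
Let $H=e^{200}/h+\rho_1+4\rho+2$, and increase $P_1$ so that $P_1\ge H$. Lemma
\ref{lem:up}, centered at $(\tilde y,\tilde t)$, gives a point
$(\hat y,\hat t)$ with $|\omega(\hat y,\hat t)|\ge\exp(-P_1^{N_2})$. Put
$T=T_0+3h$. Since $|\tilde y-y^*|\le\rho_1+2\rho$ and $\ell\le h$, this point
satisfies
\[
\hat y_3\ge y^*_3+2\rho+2+e^{200}/h,\qquad|\hat y-y^*|\le M^{O(1)},\qquad
-T+h\le\hat t\le0 .
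\]
By \eqref{half} and \eqref{serrin}, we have $\omega\in\mathcal S(1,P_2)$ and
$|\nb u|\le P_2$ on
\begin{equation}\label{good}
\{y\in B_{y^*,R-1}:y_3>y^*_3+2\rho+1\}\times[-T,0],
\end{equation}
for some $P_2=M^{O(1)}$. We may assume that $P_2$ is at least $P_1^{N_2}$, $1/h$
and $|\hat y-y^*|$. We apply Lemma \ref{lem:back} with $P=P_2$ and with the
origin at $(\hat y',y_3^*+2\rho+2)$.

The boxes in these two applications lie within distance $M^{O(1)}$ of $y^*$,
with an exponent that does not depend on $R$. So we can now fix $R=M^{O(1)}$
such that both are contained in $B_{y^*,R-2}$. We obtain a point $y^0$, at
distance at least $1$ from the spatial boundary of the set \eqref{good}, with
\[
|\omega(y^0,0)|\ge e^{-P_3},\qquad P_3=P_2^{N_2}.
\]

\noindent{\it Step 7: return to the velocity.}
Let $\sigma=e^{-2P_3}$ and let $e$ be the direction of $\omega(y^0,0)$. The
Lipschitz bound for $\omega$ gives $\omega\cdot e\ge\frac12e^{-P_3}$ in
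$B_{y^0,\sigma}\times[-\sigma,0]$. Fix $t\in[-\sigma,0]$, test this inequality
with a bump function in $B_{y^0,\sigma}$ and integrate by parts. We find a
point of this ball where $|u(\cdot,t)|\ge c\sigma e^{-P_3}\ge2e^{-4P_3}$. Since
$|\nb u|\le P_2$, we have $|u(\cdot,t)|>e^{-4P_3}$ on a ball of radius
$e^{-5P_3}$ around it.

It remains to choose $N_3$ so that $\Lambda\ge15P_3$, and so that $\Lambda$
exceeds the finitely many quantities $M^{O(1)}$ it was assumed to exceed above.
Scaling back, we obtain the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH1}]
Let $N_*=3N_3$ and $r_j=\frac12|t_j|^{1/2}$. Suppose that
$\norm{u}_{L^\infty(Q^+_{z,r_J})}>1/r_J$. Then the same holds with $r_j$ in
place of $r_J$, so Proposition \ref{prop:two} applies to every $t_j$. If
$j\le J-2\Lambda$, then $|t_J|\le4\cdot2^{-2\Lambda}r_j^2\le e^{-\Lambda}r_j^2$.
With $\lambda_j=e^{-\Lambda}/r_j$ we get
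\[
\lambda_j^3\,\big|\{y\in B^+_{x,\delta}:|u(y,t_J)|>\lambda_j\}\big|\ge e^{-4\Lambda},
\qquad1\le j\le J-2\Lambda .
\]
Since $\lambda_{j+1}\ge\sqrt2\,\lambda_j$, the sum of $\lambda_j^3$ over those $j$
with $\lambda_j<|u|$ is at most $2|u|^3$. Summing over $j$ yields
\[
(J-2\Lambda-1)e^{-4\Lambda}\le2\int_{B^+_{x,\delta}}|u(y,t_J)|^3dy\le2M^3 .
\]
This contradicts $J\ge\exp(\Lambda^3)$.
\end{proof}

\section{Concentration at a singular point}

We now apply the results of Section 3 on balls whose radius depends on the time.

\begin{proof}[\bf Proof of Theorem \ref{TH2}]
Fix $K$ such that \eqref{K} holds.

(i) Let $t$ be admissible, $\delta=|t|^\gamma$ and $I=(t,0)$. By \eqref{crude},
$Y(x,\delta/2;I)\le P:=NK^2/\delta$. Since $9\gamma/2<1$, we have
$|t|\le\eps_1(\delta/2)^2P^{-5/2}$ for $t$ close to $0$. Moreover
$A(x,s)\le N\Phi(t)$ for $s\le\delta/2$. If $N\Phi(t)\le\eps_1$, Corollary
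\ref{cor:smooth} shows that $z$ is regular, contrary to the assumption.

(ii) Let $c=1/(2N_*)$ and choose $b>1$ with $9\gamma b/2<1$. For large $n$ put
\[
\delta=2^{-\gamma(n+1)},\qquad M=(\log n)^c .
\]
If $k\in[n/b,n]$ is exceptional, there is an admissible
$t\in[-2^{-k},-2^{-k-1})$ with $\norm{u(\cdot,t)}_{L^3(B^+_{x,\delta})}\le M$.
For large $n$ we have $M\ge2$ and
\[
|t|\le2^{-n/b}\le\delta^{9/2}K^{-5}M^{-N_*}.
\]
If we keep every second one of these $k$, the corresponding times satisfy the
separation condition of Theorem \ref{TH1}. As $z$ is singular, there are fewer
than $\exp(M^{N_*})$ of them. So $[n/b,n]$ contains at most
$2\exp(\sqrt{\log n})$ exceptional integers. The integers up to $n$ are covered
by $O(\log n)$ such intervals and a bounded set. This proves (ii).
\end{proof}

\section{Dependence on the energy}

In this section we prove Theorem \ref{TH3}. A highly oscillatory wave is kept
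outside the unit ball until the last moment. It is then carried in by a flow of
very large extent, which is almost at rest in the ball at the times $t_n$. Both
are truncated Beltrami fields. The use of such fields to construct large smooth
solutions is known, see \cite{LLZ,ELP}.

\begin{proof}[\bf Proof of Theorem \ref{TH3}]
{\it Step 1: approximate solutions.} Let $B$ be bounded together with all its
derivatives, with $\curl B=\mu B$, $\mu>0$. Let $V\in\R^3$ and
$\beta=e^{-\mu^2t}B(x-Vt)$. Then $\beta_t+V\cdot\nb\beta=\Delta\beta$ and
$(\beta\cdot\nb)\beta=\nb|\beta|^2/2$. Let $\chi_R=\chi(\cdot/R)$, where
$\chi\in C_0^\infty(B_{0,1})$ equals $1$ on $B_{0,1/2}$, and set
\[
[B,V]_R=\curl\big(\tfrac12\chi_{2R}\,V\times x\big)+\mu^{-1}\curl(\chi_R\beta).
\]
This field is solenoidal, has compact support and equals $V+\beta$ in
$B_{0,R/2}$. Its gradient is $\chi_R\nb\beta+O(1/R)$ on $[-1,0]$. The first
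term equals $V$ on the support of the second. Hence $[B,V]_R$ solves
\eqref{nse} with the pressure $-\chi_R^2|\beta|^2/2$, up to a force which is
$O(1/R)$ and supported in $B_{0,2R}$. The $L^4$ norm of this force is
$O(R^{-1/4})$. The constants depend on $B$ and $V$.

\medskip\noindent{\it Step 2: stability.} Let $\tilde u$ be smooth and solenoidal
with compact support, and let $|\nb\tilde u|\le G$. Suppose that it solves
\eqref{nse} on $[-1,0]$ with a force $f$. Let $u$ be the local smooth solution
without force with $u(-1)=\tilde u(-1)$, and put $v=u-\tilde u$. Since
$\dv(\tilde u\cdot\nb v)=\dv(v\cdot\nb\tilde u)$, the pressure in the equation
for $v$ is $q_1+q_2$, where
\[
\norm{\nb q_1}_{L^4}\le N(G\norm{v}_{L^4}+\norm{f}_{L^4}),\qquad
\norm{q_2}_{L^3}\le N\norm{v}^2_{L^6}.
\]
We test with $|v|^2v$ and use
$\norm{v}^6_{L^6}\le N\norm{v}^3_{L^4}\norm{\nb|v|^2}^{3/2}_{L^2}$. This gives
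\[
\frac d{dt}\norm{v}_{L^4}\le N\big(G\norm{v}_{L^4}+\norm{v}^9_{L^4}+\norm{f}_{L^4}\big).
\]
So if $\sup_t\norm{f}_{L^4}$ is small in terms of $G$, then $u$ is smooth on
$[-1,0]$ and
\begin{equation}\label{stab}
\sup_t\norm{u-\tilde u}_{L^4}\le N(G)\sup_t\norm{f}_{L^4}.
\end{equation}

\noindent{\it Step 3: the wave.} If $-\Delta\psi=\psi$, the field
$\mathcal B\psi=\curl(\psi e_3)+\curl\curl(\psi e_3)$ equals its own curl
\cite{CK}. For axisymmetric $\psi$ it equals $(\psi+\pr_3^2\psi)e_3$ on the
$x_3$-axis. Take $\psi=\sin|x|/|x|$ and
$W(x)=\lambda^{1/2}(\mathcal B\psi)(\lambda x)$. Since
$|\mathcal B\psi|\le N/(1+|x|)$ and $\mathcal B\psi(0)=\frac23e_3$, we can fix
$\lambda$ so large that
\[
\norm{W}_{L^3(B_{0,2})}\le\tfrac1{10},\qquad|W|\ge H+2\ \text{ near }0 .
\]
Let $w=[W,0]_{R_0}$ with $R_0\ge4$. Then $|\nb w|\le G-1$ with $G=G(\lambda)$.
Choose $k\ge1$ with $\lambda^2|t_{k+1}|\le1$. Let $\xi(t)$ be a smooth path on
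the $x_3$-axis which equals $(R_0+3)e_3$ for $t\le t_k$ and $0$ for
$t\ge t_{k+1}$. Then $\xi'(t_n)=0$ for all $n$. Moreover, the norm of
$w(\cdot-\xi(t_n),t_n)$ in $L^3(B_{0,2})$ is zero for $n\le k$ and at most
$e/10$ for $n>k$.

\medskip\noindent{\it Step 4: the carrying flow.} For $|\kappa|<1$ let
$\psi=J_0(\sqrt{1-\kappa^2}\,|x'|)\cos(\kappa x_3+\vartheta)$, where $J_0$ is
the Bessel function. On the axis,
\[
\mathcal B\psi=(1-\kappa^2)\cos(\kappa x_3+\vartheta)\,e_3 .
\]
Let $b_0$ be the field with $\kappa=\vartheta=0$. These cosines span a dense
subspace of $C([0,1])$. Indeed, a measure which annihilates them has an entire
Fourier transform which vanishes on an interval. So for $0<\eps<1$ there is a
finite combination $b$ of these fields with
$|b(-\eps te_3)-\xi'(t)|\le\eps$ on $[-1,0]$. For large $\ell$ let
\[
B(x)=(b-\eps\ell\,b_0)(x/\ell),\qquad V=\eps\ell\,e_3,\qquad U=[B,V]_R .
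\]
Here $\mu=1/\ell$, and
\[
U(0,t)=\eps\ell\,(1-e^{-t/\ell^2})e_3+e^{-t/\ell^2}b(-\eps te_3).
\]
If we choose first $\ell$ and then $R$ large, we have
\begin{equation}\label{carry}
|U(0,t)-\xi'(t)|\le2\eps,\qquad|\nb U|\le N\eps\quad\text{in }\R^3\times[-1,0],
\end{equation}
and the force in the equation for $U$ has $L^4$ norm at most $\eps$.

\medskip\noindent{\it Step 5: conclusion.} Let
$\tilde u(x,t)=U(x,t)+w(x-\xi(t),t)$. For small $\eps$ we have
$|\nb\tilde u|\le G$. The force of $\tilde u$ is the sum of those of $U$ and $w$
and of the term
\[
(U-\xi')\cdot\nb w+w\cdot\nb U .
\]
By \eqref{carry}, its total $L^4$ norm is at most
$N(\lambda)R_0^{-1/4}+N(\lambda,R_0)\eps$. Since $G$ depends only on $\lambda$, we
can make the right side of \eqref{stab} as small as we wish, by choosing first
$R_0$ large and then $\eps$ small. By \eqref{carry}, $|U|\le N\eps$ in $B_{0,2}$
at the times $t_n$ and $0$. Hence $\norm{u(\cdot,t_n)}_{L^3(B_{0,2})}\le1$ for
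all $n$, and $|u(x^0,0)|\ge H$ at some point $x^0\in B_{0,1}$. Translating
$x^0$ to the origin completes the proof.
\end{proof}

\section{Appendix}

Here we prove Lemmas \ref{lem:up} and \ref{lem:back}. They are quantitative
forms of unique continuation and of backward uniqueness in a half space
\cite{ESS}. Compare \cite{Tao} for balls and annuli. Since polynomial losses
are harmless, one Carleman inequality with a weight depending only on $x_3$
and $t$ suffices. We derive it by the usual commutator computation. Primes on
$\phi$ denote $\pr_3$.

\begin{lemm}\label{lem:carl}
Let $f$ and $\nb f$ be Lipschitz on $\R^3\times[s_1,s_2]$ with compact support,
and let $|f_t-\Delta f|\le b|\nb f|+m|f|+g$ with constants $b,m\ge0$. Let
$\phi(x_3,t)$ be smooth and at most quadratic in $x_3$. Suppose that on the
support of $f$ we have $\phi''\ge-b^2$ and
\begin{equation}\label{pos}
\phi_{tt}+4\phi'\phi'_t+4\phi'^2\phi''\ge8b^2\phi_t+12b^2\phi'^2+16b^4+4m^2+1 .
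\end{equation}
Then, with $w=e^\phi f$ and $V=\phi'^2+\phi_t$,
\begin{equation}\label{carl}
\iint|w|^2\le4\iint e^{2\phi}g^2+\int\big(|\nb w|^2-V|w|^2\big)\Big|_{t=s_1}
+\int V|w|^2\Big|_{t=s_2}.
\end{equation}
\end{lemm}

\begin{proof}
We have $e^\phi(f_t-\Delta f)=\mathsf Sw+\mathsf Aw$, where
\[
\mathsf Sw=-\Delta w-Vw,\qquad\mathsf Aw=w_t+2\phi'\pr_3w+\phi''w .
\]
Integration by parts gives
\[
2\int\mathsf Sw\cdot\mathsf Aw=\frac d{dt}\int\big(|\nb w|^2-V|w|^2\big)
+\int\Big(4\phi''|\pr_3w|^2+(V_t+2\phi'V')|w|^2\Big),
\]
and $V_t+2\phi'V'$ is the left side of \eqref{pos}. Moreover
\[
\int|\mathsf Sw|^2\ge8b^2\int\mathsf Sw\cdot w-16b^4\int|w|^2
=\int\Big(8b^2|\nb w|^2-(8b^2V+16b^4)|w|^2\Big).
\]
The sum of the two left sides is at most
\[
\int|\mathsf Sw+\mathsf Aw|^2\le
4\int\Big(b^2|\nb w|^2+(b^2\phi'^2+m^2)|w|^2+e^{2\phi}g^2\Big).
\]
We combine these relations, use $\phi''\ge-b^2$ and \eqref{pos}, and integrate
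in time.
\end{proof}

Let $v\in\mathcal S(b_0,P)$ with $b_0\le P$. We apply Lemma \ref{lem:carl} to
\[
f=\chi_1(x_3)\chi_2(x')\zeta(x')v,\qquad\zeta=e^{-\sqrt{1+|x'|^2}}.
\]
Here $R=P^{N_2}$, and $\chi_2$ equals $1$ for $|x'|\le R-2$ and $0$ for
$|x'|\ge R-1$. The cut-off function $\chi_1$ will have derivatives bounded by
$P^N$. Since $|\nb\zeta|\le\zeta$ and $|\Delta\zeta|\le2\zeta$, we may take
$b=b_0+2$, $m=P+b_0+4$, and $g=P^N\zeta(|v|+|\nb v|)$ on the support of
$\nb(\chi_1\chi_2)$, with $g=0$ elsewhere. The exponents $N$ below do not
depend on $N_2$.

\begin{proof}[\bf Proof of Lemma \ref{lem:up}]
Let $d=1/(4P)$, $\xi=x_3+3d$, $\nu=(H+3)^2/d^2$, and
\[
\phi=a(\xi^2-\nu t^2),\qquad-d\le t\le d .
\]
Let $\chi_1=1$ if $\xi\ge2d$ and $x_3\le H+1$, and $\chi_1=0$ if $\xi\le d$ or
$x_3\ge H+2$. The left side of \eqref{pos} is $32a^3\xi^2-2a\nu$. As $\xi\ge d$
on the support of $f$, \eqref{pos} holds for $a\ge P^N$.

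By the Lipschitz bound, there is a set of measure at least $P^{-N}$ near the
origin on which $|f|\ge c/P$, $\xi\ge3d$ and $\nu t^2\le d^2$. So the left side
of \eqref{carl} is at least $P^{-N}e^{16ad^2}$. On the support of $f$ we have
$\phi\le0$ at $t=\pm d$, $\phi\le4ad^2$ where $\xi\le2d$, and
$\phi\le a(H+3)^2$ everywhere. Let $\sigma$ be the supremum of $|v|+|\nb v|$
over the part of the support where $x_3\ge H+1$. Then
\[
P^{-N}e^{16ad^2}\le P^N\Big(a^2+e^{8ad^2}+e^{2a(H+3)^2}(e^{-R}+\sigma^2)\Big).
\]
Take for $a$ a large power of $P$, and then $N_2$ so large that
$R\ge2a(H+3)^2$. It follows that $\sigma\ge\exp(-P^N)$. Since $|\nb^2v|\le P$,
Taylor's formula gives a point with $x_3\ge H$ at which
$|v|\ge c\min(\sigma,\sigma^2/P)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:back}]
Now $b=3$ and $m=P+5$. Let $\kappa=e^{-200}$, $X=ae^{400}$, and
\[
\phi=\alpha(t)x_3-\kappa x_3^2,\qquad\alpha(t)=a\big(e^{100(t+T)}-1\big),
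\qquad-T\le t\le0 .
\]
Let $\chi_1=1$ on $[2,X]$ and $\chi_1=0$ outside $(1,X+1)$. We have
$0\le\alpha\le ae^{200}$, $\dot\alpha\ge100\max(\alpha,a)$ and
$\ddot\alpha=100\dot\alpha$. The left side of \eqref{pos} is at least
$92\dot\alpha x_3+4\alpha\dot\alpha-8\phi'^2$. So \eqref{pos} follows from
\[
20\dot\alpha x_3+4\alpha\dot\alpha\ge116\phi'^2+1297+4m^2 .
\]
On the support of $f$ we have $x_3\ge1$ and $\kappa^2x_3\le2a$. Hence
$\phi'^2\le\alpha^2+8ax_3$ and
$116\phi'^2\le4\alpha\dot\alpha+10\dot\alpha x_3$. Thus \eqref{pos} holds for
$a\ge P^N$.

Near $(\hat x,\hat t)$ there is a set of measure at least $e^{-NP}$ on which
$|f|\ge ce^{-P}$, $t\ge-T+h/2$ and $\hat x_3\le x_3\le P+1$. On this set
$\alpha\ge50ah$, so $\phi\ge50e^{200}a-(P+1)^2$. On the other hand, we have
$\phi\le0$ for $t=-T$ and for $x_3\ge X$, $\phi\le2e^{200}a$ for $x_3\le2$, and
$\phi\le\alpha^2/(4\kappa)\le Na^2$ everywhere. With
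$\sigma=\sup|v(\cdot,0)|$, \eqref{carl} gives
\[
\exp\big(100e^{200}a-NP^2\big)\le(aP)^N\Big(\exp(4e^{200}a)
+e^{Na^2}(e^{-R}+\sigma^2)\Big).
\]
Take for $a$ a large power of $P$, and then $N_2$ so large that $R\ge Na^2$ and
$R>X+1$. It follows that $\sigma\ge e^{-Na^2}$, which proves the lemma for large
$N_2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} D. Albritton and T. Barker, Localised necessary conditions for
singularity formation in the Navier-Stokes equations with curved boundary,
J. Differential Equations 269 (2020).

\bibitem{ABP} D. Albritton, T. Barker and C. Prange, Localized smoothing and
concentration for the Navier-Stokes equations in the half space, J. Funct.
Anal. 284 (2023).

\bibitem{B} T. Barker, Localized quantitative estimates and potential blow-up
rates for the Navier-Stokes equations, SIAM J. Math. Anal. 55 (2023);
arXiv:2209.15627.

\bibitem{BPo} T. Barker and H. Popkin, Quantitative estimates for the forced
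Navier-Stokes equations and applications, arXiv:2602.09951.

\bibitem{BP20} T. Barker and C. Prange, Localized smoothing for the
Navier-Stokes equations and concentration of critical norms near
singularities, Arch. Ration. Mech. Anal. 236 (2020).

\bibitem{BP21} T. Barker and C. Prange, Quantitative regularity for the
Navier-Stokes equations via spatial concentration, Comm. Math. Phys. 385 (2021).

\bibitem{BPs} T. Barker and C. Prange, From concentration to quantitative
regularity: a short survey of recent developments for the Navier-Stokes
equations, arXiv:2211.16215.

\bibitem{BS} T. Barker and G. Seregin, A necessary condition of possible blowup
for the Navier-Stokes system in half-space, arXiv:1508.05313.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of
suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math.
35 (1982).

\bibitem{CK} S. Chandrasekhar and P. C. Kendall, On force-free magnetic fields,
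Astrophys. J. 126 (1957).

\bibitem{ELP} A. Enciso, R. Luc\`a and D. Peralta-Salas, Vortex reconnection in
the three dimensional Navier-Stokes equations, Adv. Math. 309 (2017).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak,
$L_{3,\infty}$-solutions of the Navier-Stokes equations and backward
uniqueness, Russian Math. Surveys 58 (2003).

\bibitem{GS} Y. Giga and H. Sohr, Abstract $L^p$ estimates for the Cauchy
problem with applications to the Navier-Stokes equations in exterior domains,
J. Funct. Anal. 102 (1991).

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Regularity criteria for
suitable weak solutions of the Navier-Stokes equations near the boundary,
J. Differential Equations 226 (2006); arXiv:math/0505190.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial
time for weak solutions of the Navier-Stokes equations and forward
self-similar solutions, Invent. Math. 196 (2014).

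\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, Local regularity conditions on
initial data for local energy solutions of the Navier-Stokes equations, Pure
Appl. Anal. 3 (2021).

\bibitem{LLZ} Z. Lei, F.-H. Lin and Y. Zhou, Structure of helicity and global
solutions of incompressible Navier-Stokes equation, Arch. Ration. Mech. Anal.
218 (2015).

\bibitem{MMP} Y. Maekawa, H. Miura and C. Prange, Local energy weak solutions
for the Navier-Stokes equations in the half-space, Comm. Math. Phys. 367 (2019).

\bibitem{Pal} S. Palasek, Improved quantitative regularity for the
Navier-Stokes equations in a scale of critical spaces, Arch. Ration. Mech.
Anal. 242 (2021).

\bibitem{S02} G. Seregin, Local regularity of suitable weak solutions to the
Navier-Stokes equations near the boundary, J. Math. Fluid Mech. 4 (2002).

\bibitem{S05} G. Seregin, On smoothness of $L_{3,\infty}$-solutions to the
Navier-Stokes equations up to boundary, Math. Ann. 332 (2005).

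\bibitem{S12} G. Seregin, A certain necessary condition of potential blow up
for Navier-Stokes equations, Comm. Math. Phys. 312 (2012).

\bibitem{SS} G. Seregin and T. Shilkin, The local regularity theory for the
Navier-Stokes equations near the boundary, arXiv:1402.7181.

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the
Navier-Stokes equations, Arch. Ration. Mech. Anal. 9 (1962).

\bibitem{Tao} T. Tao, Quantitative bounds for critically bounded solutions to
the Navier-Stokes equations, Proc. Sympos. Pure Math. 104 (2021);
arXiv:1908.04958.

\bibitem{TX} G. Tian and Z. Xin, Gradient estimation on Navier-Stokes
equations, Comm. Anal. Geom. 7 (1999).

\end{thebibliography}

\end{document}
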